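# The Generic Chiral Anomaly in Every Even Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The consistent, covariant and Bardeen anomalies are special cases of one generic expression, recently obtained in four dimensions from the triangle, box and pentagon diagrams. Here this expression is derived in closed form in every even dimension $d$. A single three-term formula gives the anomalous divergence of any fermion polygon along any leg, off shell, for arbitrary masses and in every regularization scheme. The five free parameters found in four dimensions become 62 in six and 1349 in eight. We also determine exactly which schemes are produced by momentum routing, by the position of $\gamma_5$, and by the decoupling of heavy fermions. These prescriptions are not equivalent. Routing is incomplete already in four dimensions, and the position of $\gamma_5$ reaches every scheme if and only if $d\le 6$. From $d=8$ on, it misses the Pauli-Villars scheme.

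## 1 Introduction

Since the work of Adler, Bell and Jackiw [1], it has been known that a fermion loop cannot obey all of its classical Ward identities, and that one has some freedom in choosing which ones fail. Bardeen extended the calculation to non-abelian currents [2]. The consistent anomaly was later found in all even dimensions [3], along with its relation to the covariant one [4]. Each of these results corresponds to one particular use of that freedom.

Smith recently kept the freedom open [5]. Averaging over the positions of $\gamma_5$ with arbitrary weights [6], he obtained the divergences of the four-dimensional triangle, box and pentagon along every leg, in terms of five parameters. That calculation relies on computer algebra, and the massless pentagon is inferred from a large-mass expansion. Ref. [5] also states that momentum routing, $\gamma_5$ positions and counterterms are equivalent ways of generating the ambiguity.

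Among related works, Ref. [7] gives master formulae with free parameters for abelian fields at finite temperature, and Ref. [8] bootstraps the three-point anomalies, both in four dimensions. In higher dimensions, the lowest anomalous polygon has been studied with attention to trace ambiguities up to $d=6$ [9], and with on-shell methods [10]. To our knowledge, the generic non-abelian anomaly has not been given beyond $d=4$.

Our goal is to obtain it for all $d=2n$ and any number $N$ of legs. The results are the following:

- **Schemes.** Attach a Grassmann variable $\theta_j$ to each leg of a color-ordered loop. The regularizations of that loop correspond one to one to the polynomials $W(\theta)$ solving a linear equation, Eq. (16).

- **Master formula.** The anomaly on leg $l$ is $\partial W/\partial\theta_l-\theta_{l+1}W^+ +\theta_{l-1}W^-$, where $W^\pm$ describe the two loops in which leg $l$ is merged with a neighbor. This is Eq. (18), and it is exact in the masses and momenta.

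- **Prescriptions.** We compute $W$ for arbitrary $\gamma_5$ weights, for arbitrary momentum routings, and for the scheme in which heavy fermions decouple.

- **Inequivalence.** The dimensions of the routing family, of the $\gamma_5$ family and of the full family are found for every $n$ and $N$. They differ in general.

Some ingredients are known and are credited where they appear. In particular, the effect of moving $\gamma_5$ by one step, Eq. (10), is a color-ordered and massive version of the functional curl of the covariant current [11]. The consistent and covariant anomalies are recovered only as checks.

The loop integrals are done in Sec. 2, and the master formula is derived in Sec. 3. Particular forms of the anomaly follow in Secs. 4 and 5, and the prescriptions are compared in Sec. 6. The Appendix specializes to four dimensions and compares with Ref. [5].

## 2 The ordered polygons

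We work in flat Euclidean space of dimension $2n$, with $\gamma_5=(-i)^n\gamma_1\cdots\gamma_{2n}$. A trace of $\gamma_5$ with fewer than $2n$ Dirac matrices vanishes, and we define

$$
\mathrm{Tr}[\gamma_5\not\!v_1\cdots\not\!v_{2n}]=\tau\,\varepsilon(v_1\wedge\cdots\wedge v_{2n}),\qquad \tau=(2i)^n,\qquad \kappa=\frac{2(-1)^n\tau}{(4\pi)^n n!}=\frac{2(-i)^n}{(2\pi)^n n!}. \tag{1}
$$

Here $\varepsilon$ denotes contraction with the Levi-Civita tensor. Color traces are written $\langle\cdots\rangle$, and the gauge group and representation are arbitrary.

### 2.1 Loops and Ward identities

Leg $j$ carries a polarization $e_j$ and an outgoing momentum $q_j$, subject only to $\sum_jq_j=0$. The propagator between legs $j$ and $j+1$ is $S_j=(\not\!p_j+im_j)^{-1}$, with $p_j=k+x_j$ and $q_j=x_j-x_{j-1}$. If some masses vanish, the $x_j$ are taken distinct.

The part of the one-loop amplitude containing $\varepsilon$ is a sum over the $(N-1)!$ cyclic orderings of the legs. Each term is a color trace $\langle T^{a_1}\cdots T^{a_N}\rangle$ times a Dirac trace, which can be reduced in $2n$ dimensions to contain a single $\gamma_5$. Placing it at leg $j$ and then continuing to $D$ dimensions defines the **ordered loops**

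$$
\mathcal T^{(j)}=\lim_{D\to2n}\int\frac{d^Dk}{(2\pi)^D}\,\mathrm{Tr}\big[\gamma_5\not\!e_jS_j\not\!e_{j+1}S_{j+1}\cdots\not\!e_{j+N-1}S_{j+N-1}\big]. \tag{2}
$$

All labels are periodic, except that $m_{j+N}=-m_j$. With this convention the $N$ integrands coincide in $2n$ dimensions. Also $\mathcal T^{(j+N)}=\mathcal T^{(j)}$, since the trace is even under a reversal of all masses.

A Weyl fermion corresponds to $m_j=0$ and an overall factor $\pm1/2$. A Dirac fermion with vector and axial legs corresponds, up to an overall sign, to $m_j=\pm m$, with a sign change at each axial leg. We leave the $m_j$ arbitrary and write $\mu_j=m_j-m_{j-1}$.

We use the rules of Ref. [13]. External vectors are $2n$-dimensional and $k=\bar k+\hat k$. The extra component $\not\!\hat k$ commutes with $\gamma_5$ and anticommutes with the $2n$-dimensional Dirac matrices.

Let $\mathcal T^\pm$ be the loop with $N-1$ legs in which leg $l$ is removed and its momentum is added to leg $l\pm1$. Thus $\mathcal T^+$ lacks $S_l$ and $\mathcal T^-$ lacks $S_{l-1}$. Let $\mathcal P_l$ be the loop with $\not\!e_l$ replaced by $1$. The **anomalous divergence** on leg $l$ is

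$$
\mathcal D_l\mathcal T=\mathcal T\big|_{e_l\to q_l}-\mathcal T^++\mathcal T^-+i\mu_l\mathcal P_l . \tag{3}
$$

The first three terms form the ordered covariant divergence, because $\delta A=d\Lambda-i[A,\Lambda]$ reads $-i(q\Lambda-\Lambda A+A\Lambda)$ in momentum space. The last term is the classical pseudoscalar contribution.

For $j<l<j+N$, the identity $S_{l-1}\not\!q_lS_l=S_{l-1}-S_l-i\mu_lS_{l-1}S_l$ can be used in Eq. (2) without moving $\gamma_5$. Therefore

$$
\mathcal D_l\mathcal T^{(j)}=0\qquad(l\neq j), \tag{4}
$$

provided $\gamma_5$ stands next to $\not\!e_j$ in all four terms.

### 2.2 Propagator chains as matrices

Long Dirac traces can be avoided altogether. Introduce the $N\times N$ matrix $M=\mathrm{diag}(m_1,\dots,m_N)$ and the vector-valued matrix $P$ with non-zero entries $P_{jj}=x_j$ and $P_{j-1,j}=-e_j$. Inverting a bidiagonal matrix gives

$$
S_a\not\!e_{a+1}S_{a+1}\cdots\not\!e_NS_N=\big[(\not\!k+\not\!P+iM)^{-1}\big]_{aN}=\big[(\not\!k+\not\!P-iM)H^{-1}\big]_{aN}, \tag{5}
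$$

where

$$
H=(\not\!k+\not\!P+iM)(\not\!k+\not\!P-iM)=H_0+\not\!\Phi+i\not\!\Psi,\qquad H_0=(k+P)^2+M^2 . \tag{6}
$$

Here $\Phi=P\wedge P$ and $\Psi=[M,P]$, and the slash of $a\wedge b$ means $\frac12[\not\!a,\not\!b]$. The non-zero entries are

$$
\Phi_{j-1,j}=q_j\wedge e_j\equiv f_j,\qquad \Phi_{j-1,j+1}=e_j\wedge e_{j+1},\qquad \Psi_{j-1,j}=\mu_je_j . \tag{7}
$$

We call these entries **tiles**. A matrix element of a product of $\Phi$'s and $\Psi$'s is a sum over the ways of covering consecutive legs with them. The two tiles of $\Phi$ are the two terms of $iF=i\,dA+A\wedge A$.

The matrix $H_0$ is triangular, contains no Dirac matrix, and has inverse $k^{-2}+O(k^{-3})$. When $H^{-1}$ is expanded in $\Phi$ and $\Psi$, each insertion therefore supplies at most two Dirac matrices and costs a factor $k^{-2}$. The expansion terminates, because $\Phi$ and $\Psi$ are strictly triangular.

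### 2.3 Moving $\gamma_5$

Since $S_{N+1}\gamma_5+\gamma_5S_1=2\gamma_5\not\!\hat k/(p_1^2+m_1^2)$, the difference $\mathcal T^{(2)}-\mathcal T^{(1)}$ contains one explicit $\not\!\hat k$. A non-zero trace needs a second one, which can only come from the numerator in Eq. (5). Hence

$$
\mathcal T^{(2)}-\mathcal T^{(1)}=\lim_{D\to2n}2\int\frac{d^Dk}{(2\pi)^D}\,\frac{\hat k^2}{p_1^2+m_1^2}\,\mathrm{Tr}\big[\gamma_5\not\!e_1\not\!e_2\,(H^{-1})_{2N}\big]. \tag{8}
$$

For a function $g$ of $\bar k$ and $\hat k^2$, the standard dimension shift [14] is

$$
\int\frac{d^Dk}{(2\pi)^D}\,\hat k^2g=2\pi(D-2n)\int\frac{d^{D+2}k}{(2\pi)^{D+2}}\,g . \tag{9}
$$

Our denominators are integrable in $2n+2$ dimensions even for zero masses, so only a UV pole can contribute. If $g=k^{-2n-2}+O(k^{-2n-3})$, the limit of Eq. (9) is $-1/((4\pi)^nn!)$. If $g$ decays faster, the limit is zero.

The trace in Eq. (8) needs $2n-2$ Dirac matrices from $H^{-1}$. This takes at least $n-1$ insertions, and with exactly $n-1$ they must all be $\Phi$'s. The only surviving term of $H^{-1}$ is thus $(-\not\!\Phi)^{n-1}/k^{2n}$, which gives

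$$
\mathcal T^{(2)}-\mathcal T^{(1)}=\kappa\,\varepsilon\big(e_1\wedge e_2\wedge(\Phi^{n-1})_{2N}\big). \tag{10}
$$

This is exact and independent of the masses.

The same argument applies to $\mathcal P_l$, which is obtained by setting $e_l=0$ and giving $M$ an entry in position $(l-1,l)$. The right side of Eq. (10) is then zero. So $\mathcal P_l$ does not depend on which of the other legs carries $\gamma_5$.

### 2.4 UV divergences and momentum routing

The same counting gives the large-$k$ behavior of the integrand of $\mathcal T^{(1)}$. Up to $O(k^{-2n-1})$, it is

$$
\frac{(-1)^{n-1}\tau}{k^{2n}}\,\varepsilon\Big(e_1\wedge\Big[(\bar k+P)\wedge\Phi^{n-1}-\sum_{a=0}^{n-1}\bar k\wedge\Phi^a\,\frac{2k\cdot P}{k^2}\,\Phi^{n-1-a}\Big]_{1N}\Big). \tag{11}
$$

Because $P\wedge\Phi=\Phi\wedge P$, the angular average of the square bracket is $(1-2n/D)\,P\wedge\Phi^{n-1}$. The integral of $k^{-2n}$ over $|k|>\Lambda$ has the pole $2/[(4\pi)^n(n-1)!\,(2n-D)]$. The product is finite, so the limit in Eq. (2) exists. For large $\Lambda$, the outer region contributes $\frac\kappa2\,\varepsilon(e_1\wedge(P\wedge\Phi^{n-1})_{1N})$.

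The region $|k|<\Lambda$ gives the loop $\mathcal T_{\rm cut}$ computed in $2n$ dimensions with a spherical cutoff. Writing out the first row of $P$ and using Eq. (10), we find for $\Lambda\to\infty$

$$
\mathcal T_{\rm cut}=\tfrac12\big(\mathcal T^{(1)}+\mathcal T^{(2)}\big)-\tfrac\kappa2\,\varepsilon\big(e_1\wedge x_1\wedge(\Phi^{n-1})_{1N}\big).
$$

By cyclic symmetry, cutting off $p_j$, which means setting $x_j=0$, gives $\frac12(\mathcal T^{(j)}+\mathcal T^{(j+1)})$.

A general **momentum routing** takes $k=\sum_jc_jp_j$ with constants obeying $\sum_jc_j=1$. Then $x_1=\sum_jc_j(x_1-x_j)$, and $\mathcal T_{\rm cut}$ is affine in $x_1$ at fixed external momenta. It follows that

$$
\mathcal T_{\rm cut}=\sum_j\frac{c_{j-1}+c_j}{2}\,\mathcal T^{(j)} . \tag{12}
$$

## 3 The generic chiral anomaly

### 3.1 Grassmann bookkeeping

Introduce anticommuting variables $\theta_1,\dots,\theta_N$, with $\theta_{12}=\theta_1\theta_2$ and so on. Let $\partial_j=\partial/\partial\theta_j$ and $\partial=\sum_j\partial_j$, so that $\partial^2=0$. Polynomials in the $\theta_j$ are translated into Lorentz structures by the linear rule

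$$
[\theta_{j_1}\cdots\theta_{j_s}]=e_{j_1}\wedge\cdots\wedge e_{j_s}\wedge\prod_{j\notin\{j_1,\dots,j_s\}}f_j . \tag{13}
$$

The $f_j$ commute, so their order is immaterial. We write $[\,\cdot\,]_l$ for the same rule applied to the $N-1$ legs other than $l$.

Since $q_j\wedge f_j=0$ and $q_j\wedge e_j=f_j$, we have $q_j\wedge[X]=[\partial_jX]$. Also, $f_l$ vanishes under $e_l\to q_l$. Together with momentum conservation, these facts give

$$
[\partial X]=0,\qquad [X]\big|_{e_l\to q_l}=q_l\wedge[\partial_lX]_l=-[\partial\,\partial_lX]_l=[\partial_l\,\partial X]_l . \tag{14}
$$

Now define

$$
r=N-n-1,\qquad \eta=\sum_{j=1}^N\theta_j\theta_{j+1},\qquad E_r=\frac{\eta^r}{r!},
$$

with $E_r=0$ for $r<0$. The polynomial $E_r$ is the sum over all choices of $r$ disjoint pairs of adjacent legs. It obeys $\partial E_r=0$, because $\partial\eta=\sum_j(\theta_{j+1}-\theta_j)=0$.

In Eq. (10), $n-1$ tiles cover $N-2$ legs, so exactly $r$ of them cover two legs. That equation and its cyclic images thus read

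$$
\mathcal T^{(j+1)}-\mathcal T^{(j)}=\kappa\,\varepsilon[\theta_j\theta_{j+1}E_r]. \tag{15}
$$

### 3.2 The space of schemes

We call **scheme polynomial** any homogeneous $W$ such that

$$
\partial W=E_r,\qquad \deg W=2r+1, \tag{16}
$$

and we associate with it the amplitude

$$
\mathcal T_W=\mathcal T^{(j)}+\kappa\,\varepsilon[\theta_jW]. \tag{17}
$$

This does not depend on $j$. Indeed, $\partial(\theta_j\theta_{j+1}W)=(\theta_{j+1}-\theta_j)W+\theta_j\theta_{j+1}E_r$ has zero bracket, so the change of the second term cancels Eq. (15).

The choice $W=\theta_jE_r$ gives $\mathcal T^{(j)}$. The prescription of Refs. [5, 6] is $\sum_jw_j\mathcal T^{(j)}$ with **$\gamma_5$ weights** obeying $\sum_jw_j=1$. It corresponds to $W=wE_r$, where $w=\sum_jw_j\theta_j$.

Let us show that Eq. (17) lists every regularization exactly once. As usual, two Lorentz-covariant regularizations of a one-loop graph differ by a polynomial in the momenta and masses, of degree at most $2n-N$. The tensor $\varepsilon$ needs $2n$ different vectors, so it absorbs all $N$ polarizations and $2n-N$ momenta. No mass or scalar product can appear.

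After eliminating $q_1$, the difference is therefore $\kappa\,\varepsilon[\theta_1X]$, where $X$ has degree $2r+1$ in $\theta_2,\dots,\theta_N$. Different monomials of $X$ involve different subsets of the free momenta $q_2,\dots,q_N$, so $X$ is unique.

Finally, there is exactly one $Z$ with $\partial Z=0$ and $\theta_1Z=\theta_1X$, namely $Z=\partial(\theta_1X)$. The difference is thus produced by a unique shift $W\to W+Z$. Each ordered polygon has $\binom{N-1}{2r+1}$ free parameters.

Eq. (16) has two useful readings. First, $[E_r]$ is the ordered vertex of $\langle(iF)^{n+1}\rangle/(n+1)$, and $\partial$ acts as $i\,d$ before momentum conservation is imposed. So $W$ is a Chern-Simons form on which Bose symmetry has not been imposed. Second, if monomials are viewed as oriented simplices, then $\partial$ is the boundary operator and $\eta$ is the perimeter of the polygon. For $r=1$, every triangulation of the polygon is a scheme, and placing $\gamma_5$ at leg $j$ selects the fan of triangles based at $j$.

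### 3.3 The master formula

Let the three vector loops in Eq. (3) be taken in arbitrary and independent schemes $W$, $W^+$ and $W^-$. In $W^\pm$, the merged leg keeps the label $l\pm1$. Then, for all $n$, $N$, masses and momenta,

$$
\boxed{\ \mathcal D_l\mathcal T_W=\kappa\,\varepsilon[\mathcal A_l]_l,\qquad \mathcal A_l=\partial_lW-\theta_{l+1}W^++\theta_{l-1}W^-\ } \tag{18}
$$

To prove this, we check it in one scheme and then show that both sides change in the same way.

Pick $j\neq l$ and place $\gamma_5$ at leg $j$ in all three loops. The left side vanishes by Eq. (4). Let a bar denote setting $\theta_l=0$. Since $\partial_l\eta=\theta_{l+1}-\theta_{l-1}$, we have

$$
\partial_l(\theta_jE_r)=(\theta_{l+1}-\theta_{l-1})\,\theta_j\bar E_{r-1}.
$$

Both merged polygons have perimeter $\bar\eta+\theta_{l-1}\theta_{l+1}$, and the last term is killed by a factor $\theta_{l\pm1}$. Hence $\theta_{l\pm1}W^\pm=\theta_{l\pm1}\theta_j\bar E_{r-1}$, and the right side of Eq. (18) also vanishes.

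Now shift $W$ by $Z$, with $\partial Z=0$. The amplitude changes by $\kappa\,\varepsilon[\theta_jZ]$. By Eq. (14) and $\partial(\theta_jZ)=Z$, its contraction with $q_l$ changes by $\kappa\,\varepsilon[\partial_lZ]_l$.

For a shift of $W^\pm$ by $Z^\pm$, use Eq. (17) with the merged leg as reference. The momentum of that leg then does not appear in the bracket, so $\mathcal T^\pm$ changes by $\kappa\,\varepsilon[\theta_{l\pm1}Z^\pm]_l$. These three variations are those of the right side, which proves Eq. (18).

### 3.4 General properties

Only the polygons with $n+1\le N\le2n+1$ can be anomalous. Outside this range, $\mathcal A_l$ would have negative degree, or a degree $2r$ larger than its number $N-1$ of variables.

For the smallest polygon, $W=w$ and $W^\pm=0$. Then $\mathcal A_l=w_l$ and $\sum_l\mathcal A_l=1$, so no scheme removes the anomaly of an ordered loop. For the largest, $W=\theta_1\cdots\theta_N$ is unique, and the anomaly is fixed by the merged loops.

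No parameter is redundant. The momenta $q_j$ with $j\ne l$ are independent, so $\mathcal D_l\mathcal T_W$ determines $\mathcal A_l$. With the merged loops held fixed, a shift $Z$ leaves the divergence on leg $l$ unchanged if and only if $Z$ does not contain $\theta_l$. If the divergences are prescribed on all but $s\ge1$ legs, the solutions, when they exist, therefore form a family of dimension $\binom{s-1}{2r+1}$. For $s=1$ the solution is unique.

## 4 The covariant and consistent anomalies

Take $\gamma_5$ weights $w$, $u$ and $v$ on the loops $\mathcal T$, $\mathcal T^+$ and $\mathcal T^-$. Eq. (18) becomes

$$
\mathcal A_l=w_l\bar E_r+\big(\theta_{l+1}(\bar w-u)-\theta_{l-1}(\bar w-v)\big)\bar E_{r-1}. \tag{19}
$$

The **covariant anomaly** keeps $\gamma_5$ on leg $l$, and on the merged leg that contains it. Then $w=\theta_l$, $u=\theta_{l+1}$ and $v=\theta_{l-1}$, so $\mathcal A_l=\bar E_r$. This is the vertex of $(iF)^n$, and with $\kappa$ it gives the known $2F^n/((2\pi)^nn!)$ [4]. All other legs are conserved. By Sec. 3.4 and induction on $N$, no other scheme conserves them all.

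The **consistent anomaly** has uniform weights on every polygon, which gives

$$
\mathcal A_l=\frac{\bar E_r}{N}-\frac{\theta_{l+1}-\theta_{l-1}}{N(N-1)}\sum_{j\neq l}\theta_j\,\bar E_{r-1}. \tag{20}
$$

As a check, take $d=6$ and $l=N$. For $N=4,5,6$, Eq. (20) gives respectively

$$
\tfrac14,\qquad \tfrac1{20}\,\partial(4\theta_{123}-\theta_{124}+3\theta_{134}),\qquad \tfrac1{10}\,\partial\theta_{12345}.
$$

With $e\to A$, $f\to i\,dA$ and $\partial\to i\,d$, these are the vertices of

$$
\frac{i^3}{4}\,d\Big(A\,dA\,dA-\frac i5\big(4A^3dA-A^2dA\,A+3A\,dA\,A^2\big)-\frac25A^5\Big).
$$

The relative coefficients agree with the gauge variation of the seven-dimensional Chern-Simons form in Sec. 5.2 of Ref. [5].

## 5 The Bardeen anomaly

For a massive fermion, a natural condition is that the loop vanish when the mass becomes infinite, as in the Sutherland-Veltman theorem. This is what a Pauli-Villars subtraction achieves. We now find the corresponding polynomial $W_{\rm PV}$ for arbitrary non-zero masses. In $d=2$ and $d=4$, the heavy-fermion current with a general mass matrix was computed in Ref. [12].

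### 5.1 The heavy fermion limit

Scale all masses by $\lambda\to\infty$. The term of order $p$ in the momenta scales as $\lambda^{2n-N-p}$, and $\varepsilon$ requires $p\ge2n-N$. The limit is thus the term in which every external vector is contracted with $\varepsilon$.

In Eqs. (5) and (6), we may then drop all scalar products of external vectors and replace Dirac products by wedge products. The term $2k\cdot P$ can occur at most once, and only together with the $\not\!k$ of the numerator.

With wedge products understood, define

$$
\mathcal F_\pm=(P\pm iM)(P\mp iM)=M^2+\Phi\pm i\Psi,
$$

which have the form of superconnection curvatures [15]. They obey $\bar k\,\mathcal F_+=\mathcal F_-\bar k$ and $(P-iM)\mathcal F_+=\mathcal F_-(P-iM)$.

Write $H^{-1}=\int_0^\infty ds\,e^{-sH}$. The Gaussian integral over $k$ gives a factor $(4\pi s)^{-D/2}$ and replaces $k_\mu k_\nu$ by $\delta_{\mu\nu}/2s$. The matrix in Eq. (5) then becomes

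$$
(P-iM)e^{-s\mathcal F_+}-\int_0^1dy\,e^{-ys\mathcal F_-}Pe^{-(1-y)s\mathcal F_+}=-i\int_0^1dy\,e^{-ys\mathcal F_-}Me^{-(1-y)s\mathcal F_+}. \tag{21}
$$

We need the part of form degree $2n-1$ in its $(1,N)$ entry. This is a sum over tilings $t$ of the legs $2,\dots,N$ by $2\rho+1$ tiles of $\Psi$ and $n-1-\rho$ tiles of $\Phi$, with $\rho\ge0$.

The $L=n+\rho$ tiles are bounded by propagators $1=a_0<\dots<a_L=N$. Expanding around $M^2$ gives $(-s)^Li^{2\rho+1}$ times an integral of $\exp(-s\sum_h\alpha_hm_{a_h}^2)$ over Feynman parameters $\alpha_0,\dots,\alpha_L$. Inserting $M$ on propagator $a_h$ gives a factor $\sigma_h\alpha_hm_{a_h}$. Here $\sigma_h$ is $-1$ to the power of the number of $\Psi$ tiles to the left of $a_h$.

The $s$ integral converges at $D=2n$, since $L\geq n$. Let $\theta_t$ be the ordered product of the $\theta_j$ over those of the legs $2,\dots,N$ not covered by an $f$ tile. We obtain $\mathcal T^{(1)}\to\kappa\,\varepsilon[\theta_1C]$, where $C=\sum_tC_t\,\theta_t$ and

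$$
C_t=\frac{n!\,\rho!}{2}\prod_{\Psi\text{ tiles}}\mu_j\int_{\alpha_h\ge0} d^{L+1}\alpha\;\delta\Big(1-\sum_h\alpha_h\Big)\frac{\sum_h\sigma_h\alpha_hm_{a_h}}{\big(\sum_h\alpha_hm_{a_h}^2\big)^{\rho+1}} . \tag{22}
$$

By Eq. (17), $\mathcal T_W$ vanishes in the limit if and only if $\theta_1W=-\theta_1C$. Applying $\partial$ gives the **Pauli-Villars scheme**

$$
W_{\rm PV}=\theta_1E_r-\partial(\theta_1C). \tag{23}
$$

With this scheme on all polygons, the limit of Eq. (18) is $i\mu_l\mathcal P_l\to\kappa\,\varepsilon[\mathcal A_l]_l$. Vector legs, for which $\mu_l=0$, are thus conserved. On axial legs, this relation gives the leading term of every pseudoscalar polygon.

### 5.2 Vector and axial legs

For a single Dirac fermion we may set $m_j=\pm1$, and Eq. (22) reduces to

$$
C_t=\frac{n!\,\rho!}{2\,(L+1)!}\prod_{\Psi\text{ tiles}}\mu_j\ \sum_h\sigma_hm_{a_h}. \tag{24}
$$

If leg 1 is the only axial leg, then $C=0$ and all the weight sits on that leg.

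In $d=4$, the $AAA$ triangle has masses $(+,-,+)$, and Eq. (24) gives $w_j=1/3$. The $VAAA$ box has masses $(+,-,+,-)$ and three tilings, with $C=(\frac43-1-1)\theta_{234}$. Hence $w_2+w_4=2/3$. Both results follow the rule of Ref. [5], which shares the weight equally among the axial legs.

This rule fails in $d=6$. For the $VAAA$ box, Eq. (24) now gives

$$
(w_1,w_2,w_3,w_4)=(0,\tfrac12,0,\tfrac12). \tag{25}
$$

The value $1/3$ is recovered only on averaging over the orderings, as happens for abelian fields.

For $n\ge4$, consider the polygon with $N=n+2$ whose only axial legs are 2, 4 and 6. The monomial $\theta_{246}$ comes from a single tiling, with $\Psi$ on these legs and $f$ on the others. It has $\rho=1$, $L=n+1$, $\prod\mu_j=8$ and all $\sigma_hm_{a_h}=1$. Therefore

$$
W_{\rm PV}=-\frac{4}{n+1}\,\theta_{246}+\text{other monomials}. \tag{26}
$$

Here $r=1$, so $\gamma_5$ weights give $W=w\eta$. Every monomial of $w\eta$ contains two adjacent legs, whereas $\theta_{246}$ does not. **For $d\ge8$, no choice of $\gamma_5$ weights or of momentum routing makes the heavy fermion decouple from this loop.**

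## 6 The UV ambiguities

### 6.1 Routing, $\gamma_5$ positions and counterterms

Fix an ordered polygon with $n+1\le N\le2n$. A change of $\gamma_5$ weights shifts $W$ by $zE_r$, where $z=\sum_jz_j\theta_j$ and $\sum_jz_j=0$. By Eq. (12), a change of routing does the same with $z$ restricted to

$$
U=\mathrm{span}\{\theta_{j+1}-\theta_{j-1}\}=\mathrm{span}\{\partial_j\eta\}.
$$

For odd $N$, this is no restriction. For even $N$, it imposes $\sum_j(-1)^jz_j=0$.

A two-form is non-degenerate on the span of its derivatives. There is thus a basis $\xi_a,\zeta_a$ of $U$ in which $\eta=\sum_{a=1}^\nu\xi_a\zeta_a$, where $2\nu=N-1$ for odd $N$ and $2\nu=N-2$ for even $N$.

If $N<2n$, then $r<\nu$. The products $\xi_aE_r$ and $\zeta_aE_r$ are non-zero and share no monomial, so they are independent. If $N=2n$, then $r=\nu$ and they all vanish. For even $N$, a vector $z\notin U$ gives one more independent product in either case.

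The numbers of independent parameters per ordering are therefore:

| Polygon | Routing | $\gamma_5$ weights | All schemes |
|---|---|---|---|
| $N<2n$, odd | $N-1$ | $N-1$ | $\binom{N-1}{2r+1}$ |
| $N<2n$, even | $N-2$ | $N-1$ | $\binom{N-1}{2r+1}$ |
| $N=2n$ | $0$ | $1$ | $1$ |

Routing misses exactly one of the $\gamma_5$ directions on every even polygon. It always gives $\sum_j(-1)^jw_j=0$, so it never produces the covariant scheme there. This includes the four-dimensional box, whose independence of the routing was noted in Ref. [9]. The equivalence of routing and $\gamma_5$ positions stated in Ref. [5] thus holds for the triangle but not for the box.

The last two columns agree precisely when $N$ is $n+1$, $2n-1$ or $2n$. Consequently, **$\gamma_5$ weights generate the whole ambiguity if and only if $d\le6$**. The first failure is the hexagon in $d=8$, where they give five of the ten parameters. Eq. (26) shows that the missing directions are needed in practice.

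### 6.2 Counting the parameters

So far each ordering has had its own parameters. Ref. [5] keeps only the color tensors $d^{abc}$ and $d^{abe}f^{cde}$. The analogous sector in $2n$ dimensions consists of one symmetrized trace of $n+1$ generators, contracted with $r$ structure constants into a tree.

These tensors are counted by a standard argument (see Ref. [16] for explicit decompositions). Invariance allows leg 1 to be attached directly to the symmetrized trace. The other $N-1$ legs are then split into $n$ nested commutators, and a block of $b$ legs has $(b-1)!$ independent ones.

By the Poincaré-Birkhoff-Witt theorem, the resulting tensors are independent whenever the ordered traces are. This holds, for example, in the fundamental representation of $SU(N_c)$ with $N_c\ge N$. Their number is the Stirling number $c(N-1,n)$, which counts permutations of $N-1$ objects with $n$ cycles.

Multiplying by the number of Lorentz structures from Sec. 3.2, the generic anomaly in this sector has

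$$
\sum_{N=n+1}^{2n}\binom{N-1}{2n-N}\,c(N-1,n) \tag{27}
$$

free parameters. In $d=4$ this is $2+3=5$, and $c(4,2)=11$ is the number of pentagon tensors found in Ref. [5]. In $d=6$ it is $3+24+35=62$, and in $d=8$ it is $4+100+510+735=1349$.

## 7 Conclusion

Eqs. (16)–(18) give the generic chiral anomaly in every even dimension. They cover massless and massive fermions with the same parameters, and require neither on-shell kinematics nor a mass expansion. They also show how far three features of the four-dimensional calculation extend:

- Routing and $\gamma_5$ weights are equivalent on the ambiguous polygons with an odd number of legs, and on no even one.

- Equal sharing among axial legs gives the decoupling scheme in $d=4$, but fails in $d=6$.

- The $\gamma_5$ weights exhaust the counterterms up to $d=6$, and in no higher dimension.

We have treated the one-loop terms containing $\varepsilon$ in flat space. We have not computed the non-local form factors of the polygons, since the divergences do not require them. Gravitational legs, which have no color ordering, are a natural next case.

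## Appendix: Explicit expressions in four dimensions

For $n=2$, $\kappa=-1/(4\pi^2)$ and $\gamma_5$ weights are fully general. We give Eq. (19) for leg 1 and the ordering $(1,\dots,N)$. All other cases follow by relabeling.

For the triangle,

$$
\mathcal D_1\mathcal T=\kappa\,w_1\,\varepsilon(q_2\wedge e_2\wedge q_3\wedge e_3). \tag{28}
$$

Include the Weyl factor $1/2$ and $\langle T^a\{T^b,T^c\}\rangle=\mathcal I_3d^{abc}/2$. This reproduces the magnitude $a_1\mathcal I_3d^{abc}/16\pi^2$ of Ref. [5], with $a_1=w_1$.

For the box, set $\beta=w_1+w_3$. Then $\mathcal D_1\mathcal T=\kappa\,\varepsilon(K\wedge e_2\wedge e_3\wedge e_4)$, with

$$
K=(\beta-v_3)\,q_2-(1-\beta-u_4-v_2)\,q_3+(\beta-u_3)\,q_4 . \tag{29}
$$

In the notation of Ref. [5], $\beta=1-b_2-b_4$, $(u_3,u_4)=(a^{34}_1,a^{34}_2)$ and $(v_2,v_3)=(a^{23}_1,a^{23}_2)$. Eliminating $q_4$ gives

$$
-K=(1-b_2-b_4-a_1^{34})\,q_1+(a_2^{23}-a_1^{34})\,q_2+(1-a_1^{23}-a_1^{34}-a_2^{34})\,q_3 .
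$$

This is the sum of the first and third columns of the matrix $V_1$ of Ref. [5], which is the combination multiplying $\langle T^aT^bT^cT^d\rangle$. The same comparison works for the other three legs once apparent misprints are corrected: $2a_2^{24}$ should read $a_2^{24}$ in $V_3$, and $b_3$ should read $b_2$ in the third column of $V_4$.

For the pentagon,

$$
\mathcal D_1\mathcal T=\kappa\,(u_2+u_4+v_3+v_5-1)\,\varepsilon(e_2\wedge e_3\wedge e_4\wedge e_5). \tag{30}
$$

The combination in parentheses is zero for the consistent anomaly and one for the covariant anomaly. In the Appendix of Ref. [5], the coefficient of $\langle T^aT^bT^cT^dT^e\rangle$ is proportional to $1-b_2^{345}-b_4^{345}-b_2^{234}-b_4^{234}$. This agrees with Eq. (30), since $u_2+u_4=b_2^{345}+b_4^{345}$ and $v_3+v_5=b_2^{234}+b_4^{234}$. Here the result holds directly for the massless loop as well.
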